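\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Maxwell's bound for positive charges]{On the failure of Maxwell's bound\\ for every large number of positive point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maxwell's problem asks for the maximum number of equilibria of the electric field of $n$ point charges in $\R^3$. Let $\CM(n)$ be this maximum when all charges are positive and all equilibria are nondegenerate. The bound proposed by Maxwell is $(n-1)^2$. Arathoon, Ball, and Kvalheim recently found five positive charges that violate it. However, their examples have only about $10n$ equilibria, which leaves open whether the bound holds for large $n$. Here, it is shown that $\CM(n)\geq(3/2-o(1))\,n^2$. Thus, even for charges of one sign, Maxwell's bound fails for every sufficiently large $n$, and it fails by a constant factor. The proof resembles a device used by Novaes for limit cycles of piecewise linear vector fields, in which terms with distinct orders of vanishing are made to dominate one after another.
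\end{abstract}

\section{Introduction and statement of the main result}

Point charges $q_1,\ldots,q_n$ placed at distinct points $a_1,\ldots,a_n\in\R^3$ generate the potential
\[
V(x)=\sum_{i=1}^n\frac{q_i}{|x-a_i|}.
\]
An \emph{equilibrium} is a critical point of $V$. It is \emph{nondegenerate} if the Hessian of $V$ is invertible there. Maxwell's problem asks how many equilibria there can be. This paper deals with positive charges, the case that also describes the gravitational field of $n$ fixed masses. Accordingly, $\CM(n)$ denotes the maximum number of equilibria among the configurations of $n$ positive charges whose equilibria are all nondegenerate.

The question goes back to Maxwell's treatise of 1873 \cite[\S113]{Max}, and it was raised again by Morse \& Cairns \cite{MC} in 1969. In 2007, Gabrielov et al.\ \cite{GNS} stated Maxwell's bound $(n-1)^2$ as a conjecture and obtained the first general upper bound. Their estimate was improved by Zolotov \cite{Zol} and by Edelsbrunner et al.\ \cite{EFO}, but the known upper bounds are still exponential in $n$. More recently, Gabrielov et al.\ \cite{GNNS} proved that $\CM(3)\leq 6$, and Enciso \& Peralta-Salas \cite{EP} proved that charges of one sign always have finitely many equilibria.

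Lower bounds have grown much more slowly. The configurations in \cite{EFO} have asymptotically $25/7$ equilibria per charge. In July 2026, Arathoon et al.\ \cite{ABK} disproved the conjecture by showing that $\CM(5)\geq24$. By iterating their construction, they obtained $\CM(n)\geq10n-26$ for odd $n\geq3$. This exceeds $(n-1)^2$ only for $n=5$ and $n=7$, and Binyamini et al.\ \cite{BKLNZ} remark that they know of no configurations with a superlinear number of isolated equilibria. Hence, these works leave open whether the violation is a feature of a few small values of $n$, or whether it persists as $n$ grows. The main result of this paper settles this question.

\begin{mtheorem}\label{main}
One has
\[
\liminf_{n\to\infty}\frac{\CM(n)}{n^2}\geq\frac32.
\]
In particular, for every sufficiently large $n$, there are $n$ positive point charges in $\R^3$ with more than $(n-1)^2$ equilibria, all of them nondegenerate.
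\end{mtheorem}

Theorem \ref{main} does not determine the order of growth of $\CM(n)$, and no explicit threshold for $n$ is claimed.

The method has a parallel in the work of Novaes \cite{Nov} on limit cycles of piecewise linear vector fields. There, the monomials of a perturbation are restricted to the curve $y=x^{2k+1}$, along which they acquire distinct orders of vanishing. They can then be controlled one at a time, and each change of the dominant term gives a simple zero that survives the perturbation. No theorem of \cite{Nov} is needed here, but a similar device is used twice, with the degrees of a multipole expansion as the distinct orders.

First, pairs of charges are placed on an axis, at widely separated scales, in an external field given by a harmonic polynomial of odd degree $d$. The dominant degree of the total potential then oscillates among $d-1$, $d$, and $d+1$. At each change, two of the equilibrium equations cut out a family of rays, and the third one has a simple zero on about $d^2$ of them. In this way, each axial charge contributes $d(d-1)$ equilibria. For $d=3$, this is essentially the iteration of \cite{ABK}, which is the closest earlier construction.

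Second, the external field is itself produced by positive charges, two degrees at a time. If this takes about $\kappa d^2$ charges, then the best division of the $n$ charges gives about $n^2/(4\kappa)$ equilibria. Thus, one needs $\kappa<1/4$ in order to exceed Maxwell's bound. The value $\kappa=1/6$ is reached by means of regular polygons that have fewer vertices than the degree they control. Polygons at latitudes given by zeros of Legendre polynomials have been used before to annihilate spherical harmonics of one degree (see Bannai et al.\ \cite{BOT}).

Section \ref{sec:multipole} collects the multipole expansions that will be needed. Theorem \ref{main} is proven in Section \ref{sec:proof}, except for one lemma on Legendre polynomials, which is proven in the Appendix.

\section{Multipole expansions of axial charges and rings}\label{sec:multipole}

For $x\in\R^3$, denote $r=|x|$, $t=x_3/r$, and $x_1+ix_2=s\,e^{i\varphi}$ with $s\geq0$. Let $e_3=(0,0,1)$, and let $B_L$ be the closed ball of radius $L$ centered at the origin. Let $P_k$ be the Legendre polynomial of degree $k$, and put
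\[
P_k^N(t)=(1-t^2)^{N/2}\,\frac{d^NP_k}{dt^N}(t).
\]
In particular, $P_k^0=P_k$, and $P_k^N=0$ for $k<N$. The functions
\[
Z_k=r^kP_k(t),\qquad T_k^N=r^kP_k^N(t)\cos N\varphi,\qquad S_d=s^d\cos d\varphi
\]
are homogeneous harmonic polynomials in $x$, and $T_d^d$ is a positive multiple of $S_d$. The elements of $\CZ_K=\Span\{Z_0,\ldots,Z_K\}$ are called \emph{zonal}.

The following classical facts will be used (see \cite[Chapters 14 and 18]{NIST}).
\begin{itemize}
\item[{\bf L1.}] If $|x|<|a|=R$ and $\psi$ is the angle between $x$ and $a$, then
\[
\frac1{|x-a|}=\sum_{j\geq0}\frac{r^j}{R^{j+1}}P_j(\cos\psi),\qquad |P_j(\cos\psi)|\leq1.
\]
If $a_3=R\tau$ and $a$ has azimuth $\varphi'$, then
\[
P_j(\cos\psi)=P_j(t)P_j(\tau)+\sum_{m=1}^j p_j^m(\tau)P_j^m(t)\cos m(\varphi-\varphi'),
\]
where $p_j^m=2\frac{(j-m)!}{(j+m)!}P_j^m$. For $j<m$, we set $p_j^m=0$.

\item[{\bf L2.}] For $k\geq N\geq0$, the function $P_k^N$ has the parity of $k-N$. It has exactly $k-N$ zeros in $(-1,1)$. These zeros are simple, and none of them is a zero of $P_{k+1}^N$.

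\item[{\bf L3.}] The function $y(\xi)=P_k^N(\tanh\xi)$ satisfies
\[
y''+\big(k(k+1)\sech^2\xi-N^2\big)y=0.
\]
\end{itemize}
Taking $a=Re_3$ in {\bf L1} and using $\p_{x_3}|x-Re_3|^{-1}=-\p_R|x-Re_3|^{-1}$, one also gets
\begin{equation}\label{eq:dz}
\p_{x_3}Z_k=kZ_{k-1}.
\end{equation}

Two kinds of \emph{blocks} of radius $R>0$ will be considered.
\begin{itemize}
\item An \emph{axial charge} of sign $\sigma\in\{1,-1\}$ is one positive charge at $\sigma Re_3$.
\item An \emph{$N$-ring} of latitude $\tau\in(-1,1)$ and phase $\sigma\in\{1,-1\}$ consists of $N\geq3$ equal positive charges on the circle $\{r=R,\ t=\tau\}$, at the $N$ azimuths satisfying $\cos N\varphi=\sigma$.
\end{itemize}
A block is said to have \emph{weight $w>0$ in degree $k$} if its total charge is $wR^{k+1}$.

\begin{lemma}\label{lem:block}
Let $W$ be the potential of a block of radius $R\geq2L$ and weight $w$ in degree $k$. For an $N$-ring, assume that $k<2N$. Then
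\begin{equation}\label{eq:block}
\Big|W-\sum_{j=0}^k wR^{k-j}Y_j\Big|\leq\frac{2wL^{k+1}}{R}\quad\text{on }B_L,
\end{equation}
where
\[
Y_j=\begin{cases}
\sigma^jZ_j&\text{for an axial charge},\\
P_j(\tau)Z_j+\sigma\,p_j^N(\tau)\,T_j^N&\text{for an $N$-ring}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Expand the potential of each charge by {\bf L1}. On $B_L$, the terms of degree greater than $k$ add up to at most $wR^{k+1}\sum_{j>k}L^jR^{-j-1}\leq 2wL^{k+1}/R$ in absolute value. For an axial charge, $P_j(\cos\psi)=\sigma^jP_j(t)$. For a ring, the mean of $\cos m(\varphi-\varphi')$ over the $N$ azimuths $\varphi'$ vanishes unless $N$ divides $m$, and it equals $\sigma\cos N\varphi$ for $m=N$. Since $m\leq j\leq k<2N$, no other multiple of $N$ occurs.
\end{proof}

The sum in \eqref{eq:block} will be called the \emph{polynomial part} of the block.

\section{Proof of the main result}\label{sec:proof}

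Sections \ref{sec:persist} and \ref{sec:realizable} present two tools: the persistence of equilibria and the notion of a realizable polynomial. Section \ref{sec:prelim} produces many equilibria in a polynomial external field. Section \ref{sec:cage} realizes this field with positive charges. The two results are combined in Section \ref{sec:final}.

\subsection{Persistence of equilibria}\label{sec:persist}

Let $F$ be harmonic near a nondegenerate critical point $x_0$. Suppose that harmonic functions $F_\nu$ converge uniformly to $F$ on a neighborhood of $x_0$. By the interior estimates for harmonic functions, they converge in $C^2$ on a smaller neighborhood. The implicit function theorem then shows that, for large $\nu$, the function $F_\nu$ has a nondegenerate critical point $x_\nu$, with $x_\nu\to x_0$. This fact will be referred to as \emph{persistence}. It always is applied to finitely many points at a time.

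\subsection{Realizable polynomials}\label{sec:realizable}

Let $\CA(m)$ be the set of harmonic polynomials $F$ with the following property: for all $L,\eta>0$, there are at most $m$ positive charges outside $B_L$, with potential $W$, and a constant $c$ such that
\[
|F-W-c|<\eta\quad\text{on }B_L.
\]
If two charges occupy the same point, they are merged. It follows from the definition that a limit of elements of $\CA(m)$ of bounded degree belongs to $\CA(m)$.

Denote by $z(K)$ the least $m$ such that $\CZ_K\subset\CA(m)$, with $z(K)=\infty$ if there is none. The function $z$ is nondecreasing. Moreover, $z(1)\leq1$. Indeed, for $\alpha\neq0$, take an axial charge of sign $\sign\alpha$ and weight $|\alpha|$ in degree $1$. By Lemma \ref{lem:block}, its potential is $\alpha Z_1+\text{const}+\CO(1/R)$ on $B_L$.

\subsection{A preliminary result}\label{sec:prelim}

We begin with the critical points created by a single change of the dominant degree.

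\begin{lemma}\label{lem:binomial}
Let $d,k\geq2$ with $k\neq d$, and let $c\neq0$. Then $F=S_d+cZ_k$ has $d(k-1)$ nondegenerate critical points off the $x_3$-axis.
\end{lemma}

\begin{proof}
Off the axis, the cylindrical vector fields $\p_\varphi$, $\p_{x_3}$, $s\p_s$ form a frame, and $(\varphi,t,r)$ are coordinates. By \eqref{eq:dz} and Euler's identity $s\p_sZ_k+x_3\p_{x_3}Z_k=kZ_k$, one has
\[
\begin{aligned}
\p_\varphi F&=-d\,s^d\sin d\varphi,\\
\p_{x_3}F&=ck\,r^{k-1}P_{k-1}(t),\\
s\p_sF&=d\,r^d(1-t^2)^{d/2}\cos d\varphi+ck\,r^k\big(P_k(t)-tP_{k-1}(t)\big).
\end{aligned}
\]
The first two functions vanish simultaneously on the rays where $\cos d\varphi=\pm1$ and $t$ is one of the $k-1$ zeros of $P_{k-1}$. Along such a ray, the third function is the binomial
\[
Ar^d+Cr^k,\qquad A=d(1-t^2)^{d/2}\cos d\varphi,\quad C=ckP_k(t).
\]
By {\bf L2}, $C\neq0$. For each zero $t$ of $P_{k-1}$, exactly $d$ azimuths give $AC<0$. For each of them the binomial has one positive zero, which is simple because $k\neq d$. This gives $d(k-1)$ critical points.

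At each of these points, the Jacobian matrix of $(\p_\varphi F,\p_{x_3}F,s\p_sF)$ with respect to $(\varphi,t,r)$ is triangular. Its diagonal entries are
\[
-d^2s^d\cos d\varphi,\qquad ck\,r^{k-1}P_{k-1}'(t),\qquad (d-k)Ar^{d-1}.
\]
None of them vanishes, so the critical points are nondegenerate.
\end{proof}

\begin{proposition}\label{prop:axis}
Let $d\geq3$ be odd and let $J\geq1$. There are $2J$ positive charges, with potential $W_0$, and a polynomial $Z\in\CZ_{d-1}$ such that $S_d+Z+W_0$ has at least $2Jd(d-1)$ nondegenerate critical points.
\end{proposition}

\begin{proof}
Define
\[
G(x)=\frac12\left(\frac1{|x-e_3|}+\frac1{|x+e_3|}\right)-\big(Z_0+Z_2+\cdots+Z_{d-1}\big)(x),
\]
and put $G_\lambda(x)=\lambda^{-d}G(\lambda x)$ for $\lambda>0$. Thus, $G_\lambda$ is the potential of two positive charges at $\pm\lambda^{-1}e_3$, plus an element of $\CZ_{d-1}$.

By {\bf L1}, $G=Z_{d+1}+\CO(r^{d+3})$ as $r\to0$. Also, $G=-Z_{d-1}+\CO(r^{d-3})$ as $r\to\infty$. Therefore, uniformly on compact subsets of $\R^3\setminus\{0\}$,
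\begin{equation}\label{eq:G}
\begin{aligned}
G_\lambda&=\lambda\big(Z_{d+1}+\CO(\lambda^2)\big)&&\text{as }\lambda\to0,\\
G_\lambda&=\lambda^{-1}\big(-Z_{d-1}+\CO(\lambda^{-2})\big)&&\text{as }\lambda\to\infty.
\end{aligned}
\end{equation}

For $0<\e<1$, consider
\[
V_\e=S_d+\frac1\e\sum_{j=1}^JG_{\e^{3j}}.
\]
This function has the form $S_d+Z+W_0$ required in the statement. For every $\rho>0$,
\[
\rho^{-d}V_\e(\rho x)=S_d(x)+\frac1\e\sum_{j=1}^JG_{\e^{3j}\rho}(x).
\]
Fix $i\in\{1,\ldots,J\}$ and consider two values of $\rho$.

First, take $\rho=\e^{1-3i}$. Then $\e^{3j}\rho$ equals $\e$ for $j=i$, is at most $\e^4$ for $j>i$, and is at least $\e^{-2}$ for $j<i$. By \eqref{eq:G},
\[
\rho^{-d}V_\e(\rho x)=S_d(x)+Z_{d+1}(x)+\CO(\e).
\]

Second, take $\rho=\e^{-1-3i}$. Then $\e^{3j}\rho$ equals $\e^{-1}$ for $j=i$, is at most $\e^2$ for $j>i$, and is at least $\e^{-4}$ for $j<i$. By \eqref{eq:G},
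\[
\rho^{-d}V_\e(\rho x)=S_d(x)-Z_{d-1}(x)+\CO(\e).
\]

Both estimates are uniform on compact subsets of $\R^3\setminus\{0\}$, and for small $\e$ the rescaled charges lie outside any given such subset. By Lemma \ref{lem:binomial}, the two limits have $d^2$ and $d(d-2)$ nondegenerate critical points off the axis, respectively. By persistence, for small $\e$, these give nondegenerate critical points of $V_\e$ whose norms are comparable to $\e^{1-3i}$ and $\e^{-1-3i}$. The $2J$ exponents $\pm1-3i$ are pairwise distinct, so all these points are distinct when $\e$ is small. Their number is $J\big(d^2+d(d-2)\big)=2Jd(d-1)$.
\end{proof}

\subsection{Realization of the external field}\label{sec:cage}

Let $N\geq3$ be odd. An even integer $\ell$ with $N<\ell<2N$ is called \emph{good} for $N$ if there exists $\tau\in(-1,1)$ such that
\[
P_\ell^N(\tau)=0\quad\text{and}\quad P_\ell(\tau)<0.
\]
Otherwise, it is called \emph{bad}. Let $b(N)$ be the number of bad integers. The next lemma is proven in the Appendix.

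\begin{lemma}\label{lem:bad}
One has $b(N)=o(N)$ as $N\to\infty$ through odd values.
\end{lemma}

Now, denote
\[
\CE_k^N=\CZ_k+\Span\{T_j^N:\,N\leq j\leq k\}.
\]
Notice that $\CE^N_{N-2}=\CZ_{N-2}$. The following lemma is the main step of the construction. It shows that, as a rule, one $N$-ring and two axial charges control two consecutive degrees.

\begin{lemma}\label{lem:step}
Let $N\geq3$ and $k$ be odd, with $N\leq k<2N$. Assume that $\CE^N_{k-2}\subset\CA(m)$.
\begin{itemize}
\item[(a)] If $k=N$, or if $k-1$ is good for $N$, then $\CE_k^N\subset\CA(m+N+2)$.
\item[(b)] If $k-1$ is bad for $N$, then $\CE_k^N\subset\CA(m+3N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T_j=T_j^N$ and $p_j=p_j^N$. Take
\[
F=\alpha Z_k+\beta T_k+\gamma Z_{k-1}+\delta T_{k-1}+F_0,\qquad F_0\in\CE^N_{k-2},
\]
where $\delta=0$ if $k=N$. Since the sets $\CA(\cdot)$ are closed under limits, we may assume that $\beta\neq0$. Fix $L,\eta>0$. At most three blocks will be chosen, depending on a large parameter $R$. The constants in the $\CO$-terms below do not depend on $R$.

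Choose $\tau_0\in(-1,1)$ as follows.
\begin{itemize}
\item If $k=N$, take any point with $P_{k-1}(\tau_0)<0$. It exists by {\bf L2}.
\item If $k-1$ is good, take a zero of $p_{k-1}$ with $P_{k-1}(\tau_0)<0$.
\item If $k-1$ is bad, take $\tau_0=0$. This is a zero of $p_{k-1}$, because $k-1-N$ is odd.
\end{itemize}
In every case, $p_k(\tau_0)\neq0$ by {\bf L2}.

\smallskip
\noindent\emph{First block.} For large $R$, there is $\tau=\tau(R)$, with $\tau(R)\to\tau_0$, such that
\[
\frac{p_{k-1}(\tau)}{p_k(\tau)}=\frac{\delta}{\beta R}.
\]
Indeed, if $k=N$, both sides vanish and one takes $\tau=\tau_0$. If $k>N$, the left-hand side has a simple zero at $\tau_0$, and the inverse function theorem applies. Put
\[
w=\left|\frac{\beta}{p_k(\tau)}\right|,\qquad\sigma=\sign\frac{\beta}{p_k(\tau)}.
\]
Then $w$ tends to a positive limit as $R\to\infty$, and
\[
w\sigma\,p_k(\tau)=\beta,\qquad wR\,\sigma\,p_{k-1}(\tau)=\delta.
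\]
Take the $N$-ring of radius $R$, latitude $\tau$, phase $\sigma$, and weight $w$ in degree $k$. By Lemma \ref{lem:block}, its potential differs from its polynomial part by $\CO(1/R)$ on $B_L$. This polynomial part lies in $\CE_k^N$, and subtracting it from $F$ leaves
\[
\alpha_RZ_k+\big(\gamma-wRP_{k-1}(\tau)\big)Z_{k-1}\quad\text{modulo }\CE^N_{k-2},
\]
where $\alpha_R=\alpha-wP_k(\tau)=\CO(1)$.

\smallskip
\noindent\emph{Second block.} Take the axial charge of radius $\sqrt R$, sign $\sign\alpha_R$, and weight $|\alpha_R|$ in degree $k$. It is omitted if $\alpha_R=0$. Its potential differs from its polynomial part by $\CO(1/\sqrt R)$ on $B_L$. Since $k$ is odd, this polynomial part is
\[
\alpha_RZ_k+|\alpha_R|\sqrt R\,Z_{k-1}\quad\text{modulo }\CZ_{k-2}.
\]
After it is subtracted, what remains of $F$ is $\gamma_RZ_{k-1}$ modulo $\CE^N_{k-2}$, where
\[
\gamma_R=\gamma-wRP_{k-1}(\tau)-|\alpha_R|\sqrt R=\CO(R).
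\]
In case (a), one has $P_{k-1}(\tau_0)<0$. Hence, in that case, $\gamma_R>0$ for all large $R$.

\smallskip
\noindent\emph{Third block.} If $\gamma_R>0$, take an axial charge of radius $R^2$ and weight $\gamma_R$ in degree $k-1$. If $\gamma_R=0$, take nothing. If $\gamma_R<0$, which for large $R$ happens only in case (b), fix $\tau_1\in(-1,1)$ with $P_{k-1}(\tau_1)<0$. Then take a $k$-ring of radius $R^2$, latitude $\tau_1$, and weight $\gamma_R/P_{k-1}(\tau_1)$ in degree $k-1$. The polynomial part of this ring is zonal, because $p_j^k=0$ for $j\leq k-1$.

In all cases, the polynomial part of the third block is $\gamma_RZ_{k-1}$ modulo $\CZ_{k-2}$. It differs from the potential of the block by $\CO(|\gamma_R|/R^2)=\CO(1/R)$ on $B_L$.

\smallskip
\noindent\emph{Conclusion.} Let $W_R$ be the total potential of the blocks. We have found $F_R\in\CE^N_{k-2}$ such that
\[
F-W_R-F_R=\CO(1/\sqrt R)\quad\text{on }B_L.
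\]
Fix $R$ so large that this error is less than $\eta/2$ and that all the blocks lie outside $B_L$. The polynomial $F_R$ may be very large, but it is now fixed, and it belongs to $\CA(m)$. Thus, up to a constant, it is within $\eta/2$ on $B_L$ of the potential of at most $m$ positive charges outside $B_L$.

The blocks use at most $N+2$ charges in case (a), and at most $N+1+k\leq3N$ charges in case (b). This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cage}
The number $z(K)$ is finite for every $K$, and
\[
z(K)\leq\Big(\frac16+o(1)\Big)K^2\quad\text{as }K\to\infty.
\]
Moreover, $S_d+Z\in\CA\big(d+z(d)\big)$ for every $d\geq3$ and every $Z\in\CZ_d$.
\end{proposition}

\begin{proof}
Let $N\geq3$ be odd and assume that $z(N-2)$ is finite. Start from $\CE^N_{N-2}=\CZ_{N-2}$ and apply Lemma \ref{lem:step} successively for the $(N+1)/2$ values $k=N,N+2,\ldots,2N-1$. Since $\CZ_{2N-1}\subset\CE^N_{2N-1}$, one obtains
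\begin{equation}\label{eq:rec}
z(2N-1)\leq z(N-2)+\frac{(N+1)(N+2)}2+2N\,b(N).
\end{equation}

Given $K\geq2$, let $N\geq3$ be the least odd integer with $2N-1\geq K$. Then $1\leq N-2\leq K/2$. As $z$ is nondecreasing and $z(1)\leq1$, inequality \eqref{eq:rec} shows by induction that $z(K)$ is finite. Since $N=K/2+\CO(1)$, inequality \eqref{eq:rec} and Lemma \ref{lem:bad} also show that, for every $\eta>0$, there is $K_0$ such that
\[
z(K)\leq z\big(\lfloor K/2\rfloor\big)+\Big(\frac18+\eta\Big)K^2\quad\text{for }K\geq K_0.
\]
Iterating this inequality and summing the geometric series of ratio $1/4$, one gets
\[
z(K)\leq z(K_0)+\frac43\Big(\frac18+\eta\Big)K^2.
\]
This proves the first assertion.

For the second one, choose $w>0$ such that $w\,p_d^d(0)\,T_d^d=S_d$. Take the $d$-ring of radius $R$, latitude $0$, phase $1$, and weight $w$ in degree $d$. By Lemma \ref{lem:block}, its potential on $B_L$ is $S_d+Z^{(R)}+\CO(1/R)$ for some $Z^{(R)}\in\CZ_d$. It remains to fix $R$ large and to use that $Z-Z^{(R)}\in\CA(z(d))$.
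\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:final}

Let $n$ be large, and let $d$ be the largest odd integer not exceeding $\sqrt{3n}$. By Proposition \ref{prop:cage},
\[
m:=d+z(d)\leq\Big(\frac12+o(1)\Big)n.
\]
Put $J=\lfloor(n-m)/2\rfloor$ and $E=2Jd(d-1)$. Then $2J\geq(1/2-o(1))n$ and $d(d-1)=(3-o(1))n$, so that
\[
E\geq\Big(\frac32-o(1)\Big)n^2.
\]

Proposition \ref{prop:axis} provides $2J$ positive charges, with potential $W_0$, and $Z\in\CZ_{d-1}$ such that $S_d+Z+W_0$ has $E$ nondegenerate critical points. Choose $L$ so that these points and these charges lie in the interior of $B_L$. By Proposition \ref{prop:cage}, up to an additive constant, $S_d+Z$ can be approximated on $B_L$ as closely as desired by the potential $W$ of at most $m$ positive charges outside $B_L$. By persistence, $W_0+W$ has at least $E$ nondegenerate critical points once the approximation is close enough. This function is the potential of at most $m+2J\leq n$ positive charges.

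Next, add very small positive charges until there are exactly $n$, and move the charges slightly so that their positions $a_1,\ldots,a_n$ are not coplanar. The $E$ equilibria persist.

Finally, the remaining equilibria are made nondegenerate as in \cite{ABK}. For every $x$, the vectors $x-a_i$ span $\R^3$. Hence, the map
\[
(q,x)\longmapsto\sum_{i=1}^nq_i\frac{x-a_i}{|x-a_i|^3},\qquad q\in(0,\infty)^n,\quad x\notin\{a_1,\ldots,a_n\},
\]
is a submersion. By the parametric transversality theorem \cite[Chapter 2, \S3]{GP}, all equilibria are nondegenerate for almost every $q$. Choose such a $q$ close enough to the present one for the $E$ equilibria to persist. Since the charges are positive, the equilibria lie in the convex hull of the points $a_i$, and they do not accumulate at these points. Thus, they form a compact discrete set, which is finite. Consequently, $\CM(n)\geq E$, and Theorem \ref{main} follows. \qed

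\section*{Appendix: Proof of Lemma \ref{lem:bad}}

For $y\in(1,2]$, put $\omega(y)=\sqrt{1-y^{-2}}$, and define
\[
X=\{1\}\cup\big\{y\in(1,2]:\ 1/\omega(y)\text{ is an even integer}\big\}.
\]
The set $X$ consists of a sequence converging to $1$, together with its limit.

We claim that if $\ell_i$ is bad for $N_i$, with $N_i\to\infty$ and $\ell_i/N_i\to y$, then $y\in X$. Assume that $y\notin X$, and write $\omega=\omega(y)>0$. The index $i$ is omitted from the notation.

Since $\ell-N$ is odd, {\bf L2} shows that $0$ is a simple zero of $P_\ell^N$. Since $\ell$ is even, {\bf L2} also gives $P_\ell(0)\neq0$. As $\ell$ is bad, it follows that $P_\ell(0)>0$. Put $\mu=\sqrt{\ell(\ell+1)}$ and
\[
u(\xi)=\frac{P_\ell\big(\tanh(\xi/\mu)\big)}{P_\ell(0)},\qquad
v(\xi)=\frac{\mu\,P_\ell^N\big(\tanh(\xi/\mu)\big)}{(P_\ell^N)'(0)}.
\]
By {\bf L3}, these functions solve the initial value problems
\[
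\begin{aligned}
&u''+\sech^2(\xi/\mu)\,u=0,&&u(0)=1,\quad u'(0)=0,\\
&v''+\big(\sech^2(\xi/\mu)-N^2/\mu^2\big)v=0,&&v(0)=0,\quad v'(0)=1.
\end{aligned}
\]
Along the sequence, $\mu\to\infty$ and $N^2/\mu^2\to y^{-2}$. By continuous dependence of solutions on the coefficients,
\[
u(\xi)\to\cos\xi\quad\text{and}\quad v(\xi)\to\frac{\sin\omega\xi}{\omega},
\]
uniformly on compact intervals.

Since $y\notin X$, the angle $\pi/\omega$ is congruent to $\pm\vartheta$ modulo $2\pi$ for some $\vartheta\in(0,\pi]$. The first multiple $j\vartheta$ that exceeds $\pi/2$ is at most $\pi$. For this $j$, one has $\cos(j\pi/\omega)<0$. The limit of $v$ changes sign at $j\pi/\omega$, so $v$ has a zero $\xi_*$ that tends to $j\pi/\omega$. For large $i$, it satisfies $u(\xi_*)<0$. Then $\tau=\tanh(\xi_*/\mu)$ satisfies $P_\ell^N(\tau)=0$ and $P_\ell(\tau)<0$. This contradicts the fact that $\ell$ is bad, and the claim is proven.

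Given $\eta>0$, cover $X$ by finitely many open intervals of total length less than $\eta$. By the claim and the compactness of $[1,2]$, for all large $N$, every bad $\ell$ has $\ell/N$ in one of these intervals. Hence, $b(N)\leq\eta N+C_\eta$ for all large $N$, where $C_\eta$ is the number of intervals. Since $\eta$ is arbitrary, $b(N)=o(N)$. \qed

\end{document}
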